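\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\FF{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\opt{\mathsf{opt}}
\def\sem{\setminus}
\def\subs{\subseteq}
\def\empt{\emptyset}

\title{Approximating $k$-node-connectivity augmentation\\ below ratio $2$ for every fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc $k$-Connectivity Augmentation} problem the input is a $k$-node-connected graph $G$
and a set $E$ of links, and the task is to make $G$ $(k+1)$-node-connected using as few links as
possible. Approximation ratios below $2$ are known for the edge-connectivity version and for $k=1$,
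but no such ratio was known for any fixed $k \geq 3$.
For every fixed $k$ we give a deterministic polynomial time algorithm with ratio
$2-\frac{1}{256(k^2+k+1)^2}$. The best published ratios were $3$ for $k=3,4$ and $4$ for larger $k$.
Our ratio also holds for the rooted version, and for links with costs, provided that the largest
cost is within a constant factor of the smallest. The algorithm is a relative greedy heuristic
whose potential measures the terminals of a $2$-approximate solution that are not yet merged.
Its analysis needs no tree or cactus representation of the minimum cuts.
\end{abstract}

\section{Introduction} \label{s:intro}

We call a graph {\bf $k$-connected} if it has more than $k$ nodes and cannot be disconnected by
deleting fewer than $k$ of them. We study the problem of raising this connectivity by one with
edges from a prescribed set. These edges are called {\bf links}.

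\begin{center} \fbox{\begin{minipage}{0.96\textwidth}
\underline{\sc $k$-Connectivity Augmentation} \\
{\em Input:} \ A $k$-connected graph $G=(V,E_G)$ and a link set $E$ on $V$ with costs $c(e)$. \\
{\em Output:} A min-cost link set $J \subs E$ for which $G \cup J$ is $(k+1)$-connected.
\end{minipage}} \end{center}

Throughout, $k \geq 1$, $n=|V|$, and instances are assumed to be feasible.
The case of unit costs is the {\bf min-size} problem.

For the analogous edge-connectivity problem, ratios below $2$ are known for all $k$.
The first such ratio for the min-size version is due to Byrka, Grandoni, and Jabal Ameli \cite{BGA}.
It was later improved to $1.393$ \cite{CTZ}, and ratio $1.5+\epsilon$ was obtained for arbitrary
costs \cite{TZ}. These algorithms start from the cactus representation of the minimum edge cuts,
which reduces every $k$ to $k=2$.

No such reduction is known for node connectivity, and the published ratios depend on $k$.
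\begin{itemize}
\item
The case $k=1$ is {\sc Block-Tree Augmentation}. It is APX-hard \cite{KKL} and admits ratio $2$ \cite{FJa}.
For the min-size version the ratio was reduced to $1.91$ \cite{N-2c}, to $1.892$ \cite{AHS},
and to $1.8596$ \cite{HJS}.
\item
The case $k=2$ admits ratio $2$ \cite{ADNP}. G\'alvez, Sanhueza-Matamala, and Soto \cite{GSS}
obtained ratio $1.8704$ for the min-size version when $G$ is a cycle.
\item
The cases $k=3,4$ admit ratio $3$ \cite{DN}.
\item
For larger $k$ the ratio is $4$ when $n \geq 3k-5$ \cite{N-aug}, and hence for every fixed $k$.
Belgi and Nutov \cite{BN} recently gave ratio $17/3$ for all $n$ and $k$.
Better ratios are known when $k \geq n-4$, see \cite{GHJS}.
\end{itemize}

This leaves the question whether node-connectivity augmentation, like its edge version, can be
approximated below $2$ at every connectivity level. We show that it can, for unit costs and more
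generally for bounded costs. Let
$$
\Delta=k^2+k+1 \qquad \mbox{and} \qquad \rho_k=2-\frac{1}{256\Delta^2} \ .
$$

\begin{theorem} \label{t:main}
For all fixed $k \geq 1$ and $M \geq 1$, {\sc $k$-Connectivity Augmentation} with costs in $[1,M]$
admits a deterministic polynomial time algorithm with ratio $\rho_k<2$.
In particular, this holds for the min-size problem.
\end{theorem}

The theorem puts no restriction on $n$, and the ratio does not depend on $M$.
The running time is $n^{O(k^{10}M^2)}$ and the gain over $2$ is only of order $k^{-4}$.
We do not settle the case of unbounded costs, nor whether a single constant below $2$ works for all $k$.

In the rooted version, {\sc $k$-Out-Connectivity Augmentation}, the graph has $k$ internally disjoint
paths from a given node $s$ to each other node, and we should raise this number to $k+1$.
Ratio $2$ for this version follows from the algorithm of Frank and Tardos \cite{FT} for directed graphs.

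\begin{corollary} \label{c:out}
Theorem~\ref{t:main} holds also for {\sc $k$-Out-Connectivity Augmentation}.
\end{corollary}

Our algorithm follows the approach of Nutov \cite[Section~4]{N} to {\sc Block-Tree Augmentation} and
{\sc Crossing Family Augmentation}. There, the ends of a $2$-approximate solution serve as terminals,
and the potential of a partial solution counts the terminals that it has not merged.
The relative greedy heuristic \cite{Z,CN} lowers the potential by adding small pieces of an incidence
graph of the links. Such incidence graphs originate in \cite{BFGM,N-2c}. A version for rooted node
connectivity was used for parameterized algorithms in \cite{N-par}, and ours is a directed variant of it.
From Traub and Zenklusen \cite{TZ} we take the idea of starting with a directed solution in which
one arc is responsible for each cut.

Two difficulties arise for general $k$.
First, the incidence relation between oriented links is not symmetric, so a connected piece of the
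optimum need not merge its terminals. We show that after adding $k+2$ links, a piece of any size
eliminates all but $k+1$ of its terminals (Lemma~\ref{l:cluster}).
Second, the two orientations of a link may lie in different pieces. The link is then paid for twice,
which gives nothing better than $2$. We prove a congestion bound that depends only on $k$
(Lemma~\ref{l:congestion}), and use it to rearrange the pieces so that an $\Omega(1/k^2)$ fraction
of these links is paid for once.

\section{Reduction to a rooted family (Theorem~\ref{t:main})} \label{s:root}

For $A \subs V$ let $N(A)$ be the set of nodes outside $A$ that have a neighbor in $A$ in the graph $G$.
Let $A^+=A \cup N(A)$ and $A^*=V \sem A^+$. Since $G$ is $k$-connected,
\begin{equation} \label{e:k}
|N(A)| \geq k \quad \mbox{whenever } A \neq \empt \mbox{ and either } A^* \neq \empt
\mbox{ or } |V \sem A| \geq k \ .
\end{equation}
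We call $A$ {\bf tight} if $A,A^*$ are non-empty and $|N(A)|=k$.
In this case $N(A^*)=N(A)$, so $A^*$ is tight and $A^{**}=A$.
A link {\bf covers} $A$ if it joins $A$ to $A^*$.
A link set $J$ is feasible if and only if it covers every tight set, and the tight sets of $G \cup J$
are those tight sets of $G$ that $J$ does not cover.
The next lemma is standard, c.f. \cite{FJ}.

\begin{lemma} \label{l:uncross}
Let $X,Y$ be tight sets.
\begin{itemize}
\item[{\em (i)}]
Suppose that $X \cap Y \neq \empt$, and that $X^* \cap Y^* \neq \empt$ or $|V \sem (X \cup Y)|>k$.
Then $X \cap Y$ and $X \cup Y$ are tight, and $(X \cap Y)^+=X^+ \cap Y^+$.
A link that covers one of $X \cap Y,X \cup Y$ covers one of $X,Y$,
and a link that covers both $X \cap Y,X \cup Y$ covers both $X,Y$.
\item[{\em (ii)}]
If $X \sem Y^+$ and $Y \sem X^+$ are non-empty, then $X \sem Y^+$ is tight and
$(X \sem Y^+)^+=X^+ \sem Y$.
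\end{itemize}
\end{lemma}
\begin{proof}
We always have $(X \cup Y)^+=X^+ \cup Y^+$ and $(X \cap Y)^+ \subs X^+ \cap Y^+$.
Under the assumptions of (i), (\ref{e:k}) gives
\begin{align*}
2k &= (|X^+ \cap Y^+|-|X \cap Y|)+(|X^+ \cup Y^+|-|X \cup Y|) \\
   &\geq |N(X \cap Y)|+|N(X \cup Y)| \geq 2k \ .
\end{align*}
Thus both neighborhoods have size $k$, both sets are tight, and $(X \cap Y)^+=X^+ \cap Y^+$.
The statements on links follow from the formulas for $(X \cap Y)^+$ and $(X \cup Y)^+$.
Part (ii) is part (i) applied to $X$ and $Y^*$, since $(Y^*)^+=V \sem Y$.
\end{proof}

For a set $Z$ of $k+1$ nodes, let $\FF(G,Z)$ be the family of tight sets of $G$ that are disjoint from $Z$.
In Sections \ref{s:alg} and \ref{s:dec} we prove the following.

\begin{theorem} \label{t:rooted}
For fixed $k,M$ and costs in $[1,M]$, the problem of covering $\FF(G,Z)$ by a min-cost set of links
admits a deterministic polynomial time algorithm with ratio $\rho_k$.
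\end{theorem}

To derive Theorem~\ref{t:main}, we show that for a suitable $Z$, a few links of the optimum
cover all the cuts that split $Z$.

\begin{lemma} \label{l:root}
For every feasible link set $F$ there are a set $Z$ of $k+1$ nodes and $F_0 \subs F$ with
$|F_0| \leq 3k^3$, such that $F_0$ covers each tight set $X$ for which both $X$ and $X^*$ meet $Z$.
\end{lemma}
\begin{proof}
Let $\CC(u,v)$ be the family of tight sets $A$ with $u \in A$ and $v \in A^*$.
By Lemma~\ref{l:uncross}(i), it is closed under union and intersection.
If every $\CC(u,v)$ can be covered by at most $2k$ links of $F$, take any $Z$ and one such cover
for each unordered pair of its nodes. This uses at most $k^2(k+1)$ links.

Otherwise, some $\CC(u,v)$ has an inclusion minimal cover $F' \subs F$ of size $m \geq 2k+1$.
For $e \in F'$ let $A_e$ be inclusion minimal among the sets in $\CC(u,v)$ that are covered by $e$
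and by no other link of $F'$. Consider distinct $e,f \in F'$.
Each of $A_e \cap A_f$ and $A_e \cup A_f$ is covered by $F'$.
By Lemma~\ref{l:uncross}(i), only $e$ and $f$ can cover them, and neither link covers both.
So exactly one of $e,f$ covers $A_e \cap A_f$, and by minimality this set equals $A_e$ or $A_f$.

The sets $A_e$ therefore form a chain $A_1 \subset \cdots \subset A_m$.
Write the link of $A_i$ as $e_i=x_iy_i$, where $x_i \in A_i$ and $y_i \in A_i^*$.
As $e_j$ does not cover $A_i$ and $e_i$ does not cover $A_j$, we have
\begin{equation} \label{e:chain}
x_j \notin A_i \quad \mbox{and} \quad y_i \in A_j^+ \qquad \mbox{for all } i<j \ .
\end{equation}
In particular, the nodes $x_i$ are distinct, and so are the nodes $y_i$.
Let $F_0=\{e_1,\ldots,e_{2k+1}\}$.

We claim that $F_0$ covers $\CC(x_i,y_j)$ whenever $i \leq j \leq 2k+1$.
This is clear for $i=j$. Let $i<j$ and suppose that $F_0$ does not cover some $X \in \CC(x_i,y_j)$.
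Since $A_i,A_j \in \CC(x_i,y_j)$, the set $Y=(X \cup A_i) \cap A_j$ is tight, and
$Y^+=(X^+ \cup A_i^+) \cap A_j^+$. From $A_i \subs Y \subs A_j$ we get $Y \in \CC(u,v)$,
so some $e_l$ covers $Y$.
By (\ref{e:chain}), $e_l$ has both ends in $Y^+$ if $l<i$, and has no end in $Y$ if $l>j$.
Hence $i \leq l \leq j$ and $e_l \in F_0$.
By Lemma~\ref{l:uncross}(i), $e_l$ covers one of $X,A_i,A_j$, so $l \in \{i,j\}$.
Both values are impossible:
\begin{itemize}
\item
Since $x_i \in X$ and $e_i$ does not cover $X$, we have $y_i \in X^+ \cap A_j^+$.
So $e_i$ has both ends in $Y^+$.
\item
Since $y_j \in X^*$ and $e_j$ does not cover $X$, we have $x_j \notin X \cup A_i$.
So $e_j$ has no end in $Y$.
\end{itemize}
This proves the claim.

Let $Z=\{x_1,\ldots,x_{k+1}\}$, and let $X$ be a tight set such that both $X$ and $X^*$ meet $Z$.
One of the $k+1$ nodes $y_{k+1},\ldots,y_{2k+1}$, say $y_j$, is outside $N(X)$.
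Exchanging $X$ and $X^*$ if needed, assume that $y_j \in X^*$.
Then $X \in \CC(x_i,y_j)$ for some $i \leq k+1 \leq j$, so $F_0$ covers $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For each set $Z$ of $k+1$ nodes and each $F_0 \subs E$ with $|F_0| \leq 3k^3$, compute a cover $J$ of
$\FF(G \cup F_0,Z)$ by Theorem~\ref{t:rooted}. Return the cheapest feasible set among the sets $F_0 \cup J$.

Let $F$ be an optimal solution and consider the pair $Z,F_0$ of Lemma~\ref{l:root}.
For each tight set $X$ of $G \cup F_0$, one of $X,X^*$ is disjoint from $Z$, so $F_0 \cup J$ is feasible.
Since $F \sem F_0$ covers $\FF(G \cup F_0,Z)$, we get
$c(F_0 \cup J) \leq c(F_0)+\rho_k c(F \sem F_0) \leq \rho_k c(F)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:out}]
Replace $s$ by a clique $Z$ on $k+1$ new nodes. For each edge or link $e=sv$, add a node $s_e$ adjacent
to all of $Z$, and replace $e$ by $s_ev$. Fix a link set to be added, and let $j \in \{k,k+1\}$.
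The new graph is $j$-connected if and only if each node $v \notin Z$ has $j$ paths to $Z$ that share only $v$.
The nodes $s_e$ always have such paths. An original node $v$ has them if and only if the original
graph, with the same links added, has $j$ internally disjoint $sv$-paths.
We thus obtain an equivalent instance of {\sc $k$-Connectivity Augmentation}.
\end{proof}

\section{The relative greedy algorithm (Theorem~\ref{t:rooted})} \label{s:alg}

From now on $\FF=\FF(G,Z)$, a {\bf member} is a set in $\FF$, and $\opt$ is the minimum cost of a link set
that covers $\FF$. We may assume that $\FF \neq \empt$.
By Lemma~\ref{l:uncross}(i), if two members intersect then their union and intersection are members.

An {\bf arc} is an orientation of a link, and has the cost of this link.
An arc $a$ with head $h(a)$ and tail $t(a)$ {\bf covers} $A$ if $h(a) \in A$ and $t(a) \in A^*$.
We will use the following result.

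\begin{theorem}[Frank and Tardos \cite{FT}] \label{t:FT}
Given a digraph with non-negative arc costs, a node $s$, and an integer $j$, one can find in polynomial
time a min-cost spanning subgraph that has $j$ internally disjoint paths from $s$ to every other node,
if such a subgraph exists.
\end{theorem}

Its application with a new root joined to a set of nodes is well known, c.f. \cite{KR}.

\begin{lemma} \label{l:dir}
An arc set of cost at most $2\opt$ that covers $\FF$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Take both orientations of each edge of $G$, and arcs from a new node $s$ to all of $Z$, at cost zero.
Add a set $P$ of oriented links. A node $z \in Z$ always has $k+1$ internally disjoint paths from $s$,
since $G$ has $k$ paths from $Z \sem \{z\}$ to $z$ that share only $z$.
By Menger's Theorem, a node $v \notin Z$ lacks such paths if and only if some set $S$ of at most $k$ nodes
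separates it from $s$. In this case, the set $A$ of nodes that reach $v$ after deleting $S$ is disjoint
from $Z$, and $N(A)=S$ by (\ref{e:k}). So $A$ is a member that $P$ does not cover.
Conversely, if $P$ does not cover a member $A$, then $N(A)$ separates $A$ from $s$.
Hence Theorem~\ref{t:FT} with $j=k+1$ gives a min-cost arc set that covers $\FF$.
Its cost is at most $2\opt$, since we may take both orientations of each link in an optimal cover.
\end{proof}

For an arc $a$, let $C(a)$ be the smallest member $A$ with $h(a) \in A$ and $t(a) \in A^+$,
and let $C(a)=V$ if there is no such member. This is well defined by Lemma~\ref{l:uncross}(i).
We regard a node $v$ as a loop with $h(v)=t(v)=v$ that covers nothing.
Thus $C(v)$ is the smallest member that contains $v$, if there is one.

Let $a_0$ be a dummy arc whose head is a node of $Z$. Note that $h(a_0) \in C(a)$ if and only if $C(a)=V$.
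Given a sequence $a_0,a_1,\ldots,a_m$ of arcs, we write $a<b$ if $a$ comes earlier than $b$,
and we order the heads in the same way.
For $a \neq a_0$, the {\bf parent} $p(a)$ is the first arc of the sequence whose head is in $C(a)$.
We also set $p(a_0)=a_0$.

\begin{lemma} \label{l:order}
From any arc set $P$ that covers $\FF$ one can select in polynomial time arcs $a_1,\ldots,a_m$
such that the sequence $a_0,a_1,\ldots,a_m$ has the following properties.
\begin{itemize}
\item[{\em (i)}]
The heads are distinct, and for $i \geq 1$ some member has $h(a_i)$ as its first head.
\item[{\em (ii)}]
Every member contains a head, and is covered by the first arc whose head it contains.
\item[{\em (iii)}]
$p(a)<a$ for all $a \neq a_0$, and $a<b$ implies $p(a) \leq p(b)$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with $a_0$. Call a member {\em free} if it contains no head of the current sequence.
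Call $a \in P$ {\em eligible} if $h(a)$ lies in a free member and $C(a)$ contains a head of the
current sequence. The parent of an eligible arc is already determined.
While a free member exists, append an eligible arc with the earliest parent.

To see that an eligible arc exists, let $U$ be an inclusion maximal free member and let $a \in P$ cover $U$.
If $a$ is not eligible, then $C(a)$ is a free member, and so is $U \cup C(a)$.
Thus $C(a) \subs U$ and $t(a) \in U^+$, contradicting that $a$ covers $U$.

Property (i) holds by the definition of eligibility.
For (ii), note that no member is free at the end, and let $a$ be the first arc with head in a member $A$.
Then $A$ was free just before $a$ was appended, so eligibility gives $C(a) \not\subs A$.
Hence $t(a) \notin A^+$.
For (iii), $p(a)<a$ is clear. If $a<b$ and $p(b)<p(a)$, then $b$ was eligible when $a$ was chosen,
which contradicts the choice of $a$.

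The sets $C(a)$ and $C(v)$ can be found by minimum cut computations, and $v$ lies in a free member
if and only if $C(v)$ is one. So the procedure runs in polynomial time.
\end{proof}

We call $a_1,\ldots,a_m$ an {\bf ordered cover}.
Let $D$ be an ordered cover selected from the arc set of Lemma~\ref{l:dir}.
The heads of the arcs in $D$ are the {\bf terminals}, and they are ordered as in $D$.
The {\bf weight} of a terminal is the cost of its arc.

\begin{definition}
A terminal $r$ {\bf survives} a link set $J$ if $r$ is the first terminal of some member not covered by $J$.
Otherwise $J$ {\bf eliminates} $r$.
The {\bf potential} $\nu(J)$ is the total weight of the terminals that survive $J$.
\end{definition}

If several terminals lie in exactly the same uncovered members, then at most one of them survives.
So $\nu$ plays the role of the number of terminal classes in \cite{N}. Observe the following.
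\begin{itemize}
\item
$\nu(\empt) \leq c(D) \leq 2\opt$, and a terminal eliminated by $J$ is eliminated by every superset of $J$.
\item
By Lemma~\ref{l:order}(ii), each terminal is eliminated by the link of its own arc,
and $\nu(J)=0$ implies that $J$ covers $\FF$.
\item
$\nu(J)$ can be computed in polynomial time. Indeed, $r$ survives $J$ if and only if, after deleting
some $k$ nodes other than $r$ from $G \cup J$, the component of $r$ contains no node of $Z$
and no earlier terminal.
\end{itemize}

The main step is to show that all terminals can be eliminated by link sets of constant size
whose total cost is bounded away from $2\opt$. Let
$$
T=\lceil 64(k+2)M\Delta^2 \rceil \ , \qquad \lambda=6T^2+k+2 \ , \qquad
\tau=\left(2-\frac{1}{8\Delta}\right)\opt \ .
$$

\begin{theorem} \label{t:dec}
There are link sets $K_1,\ldots,K_m$, each of size at most $\lambda$, such that
$\sum_i c(K_i) \leq \tau$ and every terminal is eliminated by some $K_i$.
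\end{theorem}

We prove this in Section~\ref{s:dec}. The sets $K_i$ are used only in the analysis of
Algorithm~\ref{alg:greedy}.

\medskip

\begin{algorithm}[H]
\caption{{\sc Relative Greedy}$(G,Z,E,c)$} \label{alg:greedy}
compute the ordered cover $D$ and set $J \gets \empt$ \\
\While{$\nu(J)>0$}
{
among all $K \subs E$ with $|K| \leq \lambda$ and $\nu(J \cup K)<\nu(J)$,
find one of minimum density $c(K)/(\nu(J)-\nu(J \cup K))$ \\
$J \gets J \cup K$
}
\Return{$J$}
\end{algorithm}

\medskip

There are at most $n$ iterations, each examines $|E|^{O(\lambda)}$ sets, and the output covers $\FF$.

Consider one iteration. The link of a surviving terminal has density at most $1$.
Each surviving terminal is eliminated by some $K_i$, so $\sum_i (\nu(J)-\nu(J \cup K_i)) \geq \nu(J)$.
Hence some $K_i$ has density at most $\tau/\nu(J)$. The chosen set $K$ thus satisfies
$$
c(K) \leq \left(\nu(J)-\nu(J \cup K)\right) \min\left\{1,\frac{\tau}{\nu(J)}\right\}
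\leq \int_{\nu(J \cup K)}^{\nu(J)} \min\left\{1,\frac{\tau}{x}\right\} dx \ .
$$
Summing over the iterations and using $\nu(\empt) \leq 2\opt$, the cost of the output is at most
$$
\int_0^{2\opt} \min\left\{1,\frac{\tau}{x}\right\} dx
=2\opt-\int_\tau^{2\opt} \frac{x-\tau}{x} \, dx
\leq 2\opt-\frac{(2\opt-\tau)^2}{4\opt}=\rho_k \opt \ .
$$
So Theorem~\ref{t:rooted} follows from Theorem~\ref{t:dec}.

\section{Proof of Theorem~\ref{t:dec}} \label{s:dec}

Fix an optimal cover $F$ of $\FF$. Apply Lemma~\ref{l:order} to the set of both orientations of the
links in $F$, and let $B$ be the resulting ordered cover.
In this section the order of arcs and heads, and the parent function $p$, refer to $B$.
The terminals keep the order that they received from $D$.
Since all costs are at least $1$, we have $|B| \leq 2|F| \leq 2\opt$.

The {\bf incidence digraph} $H$ has node set $B \cup \{a_0\}$, and has an edge from $b \in B$ to $b'$
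whenever $h(b') \in C(b)$. The edges from $b$ to $p(b)$ form a spanning tree of $H$ directed towards $a_0$.
The words ``child'' and ``descendant'' refer to this tree.

Every terminal $r$ lies in a member, so $C(r) \in \FF$.
We {\bf assign} $r$ to the first arc of $B$ whose head is in $C(r)$.
This arc exists by Lemma~\ref{l:order}(ii).

Our first lemma says that an uncovered member spreads forward along the edges of $H$.
It also spreads backward, up to its boundary, if it is not too small.

\begin{lemma} \label{l:spread}
Let $b$ be an arc or a loop, and let $A$ be a member that the link of $b$ does not cover.
\begin{itemize}
\item[{\em (i)}]
If $h(b) \in A$ then $C(b) \subs A$.
\item[{\em (ii)}]
If $C(b)$ is a member that meets $A^+$, and $A \not\subs C(b)^+$, then $h(b) \in A^+$.
\end{itemize}
\end{lemma}
\begin{proof}
If $h(b) \in A$ then $t(b) \in A^+$, as $A$ is not covered. This gives (i).
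For (ii), suppose that $h(b) \notin A^+$. Then $t(b) \notin A$, again since $A$ is not covered.
Both $C(b) \sem A^+$ and $A \sem C(b)^+$ are non-empty.
By Lemma~\ref{l:uncross}(ii), $X=C(b) \sem A^+$ is a member and $X^+=C(b)^+ \sem A$.
Thus $h(b) \in X$ and $t(b) \in X^+$. But $X$ is a proper subset of $C(b)$, a contradiction.
\end{proof}

\begin{definition}
A {\bf cluster} with {\bf anchor} $q \in B \cup \{a_0\}$ is a set $Q \subs B$ of arcs later than $q$,
each of which has a path to $q$ in the subgraph of $H$ induced by $\bar{Q}=Q \cup \{q\}$.
Let $L(Q)$ be the set of links of the arcs in $Q$.
Let $K(Q)$ be obtained from $L(Q)$ by adding the links of those arcs among
$q,p(q),\ldots,p^{k+1}(q)$ that differ from $a_0$.
\end{definition}

\begin{lemma} \label{l:cluster}
Let $Q$ be a cluster with anchor $q$. Among the terminals assigned to arcs of $Q$,
at most $k+1$ survive $K(Q)$, and none survives if $q=a_0$.
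\end{lemma}
\begin{proof}
Suppose that some of these terminals survive, and let $r_0$ be the last one that does.
Let $A$ be a member not covered by $K(Q)$ whose first terminal is $r_0$.
Then $A$ contains $C(r_0)$, and hence the head of an arc in $Q$.
Apply Lemma~\ref{l:spread}(i) along the path from this arc to $q$, and then along the parent edges.
We get that $A$ contains the heads of $q,p(q),\ldots,p^{k+2}(q)$.
Since $A \cap Z=\empt$, none of these arcs is $a_0$. In particular, $q \neq a_0$.

It follows that the heads of $p^2(q),\ldots,p^{k+2}(q)$ are $k+1$ distinct nodes of $A$,
and that these arcs are earlier than $p(q)$.
If a member $X$ contains none of these nodes then $A \not\subs X^+$, because $|N(X)|=k$.
This applies to $X=C(b)$ for every $b \in Q$, since $p(b) \geq p(q)>a_0$ by Lemma~\ref{l:order}(iii).
It also applies to $X=C(r)$ for every terminal $r$ assigned to an arc of $Q$,
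since the first arc with head in $C(r)$ is later than $q$.

We can therefore use Lemma~\ref{l:spread}(ii) for all these arcs and terminals.
Starting from $h(q) \in A$ and going backward along the paths to $q$, we get $h(b) \in A^+$ for all $b \in Q$.
One more application gives $r \in A^+$ for every terminal $r$ assigned to an arc of $Q$.
If such a terminal $r \neq r_0$ survives, then it is earlier than $r_0$, so it is not in $A$.
Hence it is one of the $k$ nodes of $N(A)$.
\end{proof}

\begin{lemma} \label{l:partition}
$B$ can be partitioned into clusters of size at most $2T$, such that $p(b) \in \bar{Q}$ for each
cluster $Q$ and each $b \in Q$, and at most $|B|/T$ clusters have an anchor other than $a_0$.
\end{lemma}
\begin{proof}
While some node of the tree has at least $T$ proper descendants, let $q$ be a deepest such node.
The subtree of each child of $q$ has at most $T$ nodes.
Collect these subtrees until their total size first reaches $T$, make their union a cluster
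with anchor $q$, and delete it from the tree.
The arcs of $B$ that remain at the end form a cluster with anchor $a_0$.
\end{proof}

Fix this partition, and let $\ell \leq 2\opt/T$ be the number of its clusters whose anchor is not $a_0$.
Call a link {\bf double} if both its orientations are in $B$.
A double link is {\bf split} by a partition if its two arcs lie in different clusters.
The split links are exactly those counted twice in $\sum_Q c(L(Q))$.

For each split link we now look for a way to move one of its arcs to the cluster of the other.
Let its arcs be $a \in Q$ and $a' \in Q'$. Place a {\bf $Q$-token} on $a$ and a {\bf $Q'$-token} on $a'$.
The {\bf walk} of the link proceeds in rounds. In each round, the token that stands on the later arc
{\bf examines} this arc. We describe a round in which the $Q$-token examines $b$;
the other case is symmetric.
\begin{enumerate}
\item
If $b$ is the anchor of $Q$, then the walk stops and {\bf fails}.
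\item
Else, if $C(b)$ contains the head of an arc in $\bar{Q}'$, then the walk stops and {\bf succeeds},
and $b$ is its {\bf exit}.
\item
Else, the token moves to $p(b)$.
\end{enumerate}
The $Q$-token stays in $\bar{Q}$ and the $Q'$-token stays in $\bar{Q}'$.
In case~3 we have $p(b) \notin \bar{Q}'$, so the tokens never stand on the same arc.
Hence the rounds are well defined, and $a_0$ is never examined.
The next lemma bounds the congestion of the walks independently of the cluster size.

\begin{lemma} \label{l:congestion}
For every cluster $Q$ and every $b \in \bar{Q}$, there are at most $\Delta$ walks in which
a $Q$-token examines $b$.
\end{lemma}
\begin{proof}
We may assume that $b \neq a_0$. Let $U$ be the union of all members whose first head is $h(b)$.
Such members exist by Lemma~\ref{l:order}(i), and they share a node.
So $U$ is a member, and it contains no head earlier than $h(b)$.

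We have $C(d) \subs U$ for every proper descendant $d$ of $b$, by induction on the distance from $d$ to $b$.
Indeed, $p(d) \geq b$, so $C(d)$ is a member with no head earlier than $h(b)$.
The node $h(p(d))$ is in $C(d)$. It is also in $U$, either because $p(d)=b$ or because $C(p(d)) \subs U$.
So $U \cup C(d)$ is a member whose first head is $h(b)$, and thus it equals $U$.

In at most one walk the $Q$-token starts at $b$.
Consider any other walk in which it examines $b$.
The token starts at a proper descendant $a \in Q$ of $b$. Let $x=h(a)$ and $y=t(a)$.
Since $C(a) \subs U$, we have $x \in U$ and $y \in U^+$.
The other token starts at the reverse arc $a'$, whose head is $y$.
As the heads of $B$ are distinct, different walks have different nodes $x$ and different nodes $y$.
We distinguish two cases, according to the position of the other token when $b$ is examined.

\medskip \noindent
{\em Case 1: The other token has not moved.}
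Then $a'<b$, so $y \notin U$ and hence $y \in N(U)$. There are at most $k$ such walks.

\medskip \noindent
{\em Case 2: The other token has moved.}
Let $d_1=a',d_2,\ldots,d_j$ be the arcs that it has left, so it now stands on $p(d_j)<b$.
None of these arcs was an exit. So no set $C(d_i)$ contains a head of $\bar{Q}$,
and in particular all these sets are members. Consecutive sets share the node $h(d_{i+1})$. Hence
$$
Y=C(d_1) \cup \cdots \cup C(d_j)
$$
is a member that contains no head of $\bar{Q}$.
The node $x$ is a head of $\bar{Q}$, and $x=t(a') \in Y^+$. Thus $x \in N(Y) \cap U$.
Moreover, $Y \sem U \neq \empt$, since it contains the head of $p(d_j)$.

We claim that $Y$ meets $N(U)$. Otherwise, no node of $Y \sem U$ has a neighbor in $U$,
and so $N(Y \sem U) \subs N(Y) \sem U$. The last set misses $x$, so it has at most $k-1$ nodes.
This contradicts (\ref{e:k}).

Now fix $z \in N(U)$ and consider the walks of Case~2 whose set $Y$ contains $z$, if there are any.
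The union $W$ of their sets $Y$ is a member that contains no head of $\bar{Q}$.
The node $x$ of each of these walks is therefore in $N(W)$, so there are at most $k$ of them.
Summing over the $k$ nodes $z \in N(U)$ gives at most $k^2$ walks in Case~2.

\medskip

Altogether there are at most $1+k+k^2=\Delta$ walks.
\end{proof}

\begin{lemma} \label{l:move}
The arcs of $B$ can be redistributed among the clusters, keeping the anchors, so that every part
is again a cluster, has size at most $6T^2$, and
$$
\sum_Q c(L(Q)) \leq \left(2-\frac{1}{8\Delta-4}\right)\opt+M\ell \ .
$$
\end{lemma}
\begin{proof}
A walk fails only by examining an anchor other than $a_0$.
By Lemma~\ref{l:congestion}, at most $\Delta\ell$ walks fail, and their links cost at most $M\Delta\ell$.

For a successful walk, call the cluster of the token that found the exit the {\em donor},
and call the other cluster the {\em receiver}.
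The {\em trace} of the walk is the set of arcs examined by the token of the donor.
It is a tree path inside the donor, from an arc of the link up to the exit.
In the last round the exit was later than the position of the other token.
So the exit is later than the anchor of the receiver.

Say that two successful walks {\em conflict} if the exit of one lies on the trace of the other.
By Lemma~\ref{l:congestion}, every arc lies on at most $\Delta$ traces.
So the exit of a walk lies on at most $\Delta-1$ traces besides its own.
Any $j$ walks thus span at most $(\Delta-1)j$ edges of the conflict graph,
and every non-empty subgraph has a node of degree at most $2\Delta-2$.
Hence the conflict graph is $(2\Delta-1)$-colorable.
Let $I$ be a color class whose links have the largest total cost.
This cost is at least a $1/(2\Delta-1)$ fraction of the cost of all links with successful walks.
Note that the walks in $I$ have distinct exits.

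Paint each cluster red or blue, independently and uniformly at random.
A walk in $I$ is {\em active} if its donor is red and its receiver is blue.
Arcs of blue clusters stay where they are.
For an arc $b$ of a red cluster $Q'$, follow the path $b,p(b),p^2(b),\ldots$ as long as it is in $Q'$.
If this path contains exits of active walks, move $b$ to the receiver of the walk whose exit
is met first. Otherwise $b$ stays. All moves are made simultaneously.

We verify that the new parts are clusters.
If $b$ stays in a red cluster, then $p(b)$ is the anchor or stays as well.
So the remainder of a red cluster is a (possibly empty) cluster.
Now suppose that $b$ is moved, because of an exit $d$, to a blue cluster $Q$ with anchor $q$.
Then $b \geq d>q$. All arcs on the tree path from $b$ to $d$ are moved to $Q$.
By the definition of an exit, $H$ has an edge from $d$ to the original set $\bar{Q}$,
and from there the parent edges lead to $q$. So the enlarged set is a cluster with anchor $q$.
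Each walk with receiver $Q$ has its own starting arc in $Q$, and brings at most $2T$ arcs.
Hence the new size is at most $2T+(2T)^2 \leq 6T^2$.

The link of an active walk is no longer split.
Its arc in the receiver stays. Its arc in the donor moves to the receiver,
since the trace contains no other exit of $I$.
Each walk in $I$ is active with probability $1/4$.
Also, a double link that was not split remains so if its cluster is blue, which has probability $1/2$.

Let $F_2 \subs F$ be the set of double links, and let $S$ be the cost of the double links
that are not split after the moves. By the above, the expectation of $S$ is at least
$$
\frac{c(F_2)-M\Delta\ell}{4(2\Delta-1)} \geq \frac{c(F_2)}{8\Delta-4}-M\ell \ .
$$
Fix a coloring for which $S$ is at least this large.
Since $c(B) \leq \opt+c(F_2)$ and $c(F_2) \leq \opt$, we get
$$
\sum_Q c(L(Q))=c(B)-S \leq \opt+\left(1-\frac{1}{8\Delta-4}\right)c(F_2)+M\ell
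\leq \left(2-\frac{1}{8\Delta-4}\right)\opt+M\ell \ ,
$$
as claimed.
\end{proof}

We can now list the sets $K_i$ of Theorem~\ref{t:dec}.
For each cluster $Q$ of Lemma~\ref{l:move} take the set $K(Q)$, whose size is at most $6T^2+k+2=\lambda$.
For each terminal that is assigned to an arc of $Q$ and survives $K(Q)$,
take also the singleton formed by the link of its arc in $D$.
Every terminal is eliminated by one of these sets.

If the anchor of $Q$ is $a_0$, then $K(Q)=L(Q)$, and no singleton is needed by Lemma~\ref{l:cluster}.
For each of the other $\ell$ clusters we pay for $L(Q)$, for at most $k+2$ further links in $K(Q)$,
and, by the same lemma, for at most $k+1$ singletons.
From $\ell \leq 2\opt/T$ and the choice of $T$ we have $(2k+4)M\ell \leq \opt/(16\Delta^2)$. Therefore
\begin{align*}
\sum_i c(K_i) &\leq \left(2-\frac{1}{8\Delta-4}\right)\opt+(2k+4)M\ell \\
&\leq \left(2-\frac{1}{8\Delta-4}+\frac{1}{16\Delta^2}\right)\opt
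\leq \left(2-\frac{1}{8\Delta}\right)\opt=\tau \ .
\end{align*}

This proves Theorem~\ref{t:dec}, and with it Theorems \ref{t:rooted} and \ref{t:main}.

\end{document}
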